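\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.9in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Heat flows of harmonic maps and Hermitian metrics\\
on non-compact manifolds with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
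We prove that every smooth map from a connected non-compact Riemannian manifold to a complete manifold of non-positive curvature is the initial value of a harmonic map heat flow which is smooth for all time. No condition is imposed at infinity. We prove the same for the Hermitian-Yang-Mills flow of any holomorphic vector bundle on a non-compact K\"ahler manifold. Both results follow from an approximation theorem of Runge type. We also show that the solution can be chosen to converge to any given stationary solution.
\end{abstract}

\section{Introduction}

\subsection{Heat flows}

Let $M$ be a connected Riemannian manifold without boundary. Let $N$ be a complete Riemannian manifold of non-positive sectional curvature. For a smooth map $u:M\to N$, let $\tau(u)$ denote its tension field. The harmonic map heat flow is
\begin{equation}\label{eq;H}
 \del_tu=\tau(u).
\end{equation}
If $M$ is K\"ahler and $E$ is a holomorphic vector bundle on $M$, there is a parallel equation for a Hermitian metric $h$ of $E$ with curvature $F(h)$, the Hermitian-Yang-Mills flow
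\begin{equation}\label{eq;K}
 h^{-1}\del_th=-2\sqrt{-1}\Lambda F(h).
\end{equation}
The first question about either equation is whether the Cauchy problem can be solved. In the compact case it was answered by Eells-Sampson and by Donaldson.

\begin{thm}[\cite{ES,D85}]
If $M$ is compact, then {\rm(\ref{eq;H})} and {\rm(\ref{eq;K})} have a unique smooth solution on $M\times[0,\infty)$ for each smooth initial value.
\hfill\qed
\end{thm}

The Dirichlet problem was treated by Hamilton \cite{Hamilton}, Simpson \cite{S88} and Donaldson \cite{D92}. For non-compact $M$, the basic result on (\ref{eq;H}) is due to Li and Tam.

\begin{thm}[\cite{LT}]
Suppose that $M$ is complete and that its Ricci curvature is bounded below. If $u_0:M\to N$ has bounded energy density, then {\rm(\ref{eq;H})} has a solution on $M\times[0,\infty)$ with initial value $u_0$.
\hfill\qed
\end{thm}

There are variants in \cite{LT,LiaoTam,DL} under other pointwise or integral conditions on the energy density or the tension field. For (\ref{eq;K}), long time existence on non-compact manifolds was proved in \cite{S88,NR,ZZZ} under conditions on $\Lambda F(h_0)$, such as boundedness. All these results restrict the initial value at infinity.

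The linear heat equation on $\R^m$ needs no such restriction. Its Cauchy problem is solvable for all smooth data (see Jones \cite{J77}), although the solution is not unique and is not given by the heat kernel. It is natural to ask whether the same holds for (\ref{eq;H}) and (\ref{eq;K}). As far as we know, this has been open even for a short time and for maps from $\R^2$ to the hyperbolic plane. The usual exhaustion of $M$ by Dirichlet problems does not answer it. Already for $M=N=\R$ and $u_0(x)=\exp(x^4)$, the solutions of the Dirichlet problems diverge at every positive time.

\subsection{Main results}

We shall show that no assumption is needed. In the following theorems $M$ need not be complete, and its geometry is arbitrary.

\begin{thm}[Corollary \ref{cor;existence}, Theorem \ref{thm;limit}]\label{thm;mainH}
Suppose that $M$ is non-compact. For any smooth map $u_0:M\to N$, there exists a smooth solution $u:M\times[0,\infty)\to N$ of {\rm(\ref{eq;H})} with $u(0)=u_0$. If $v$ is any harmonic map homotopic to $u_0$, we can choose $u$ so that $u(t)\to v$ in $C^\infty_{\rm loc}$ as $t\to\infty$.
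\end{thm}

We prove it for equivariant maps. Hence, it also covers the heat flow of Hermitian metrics on flat bundles \cite{C88}, for any monodromy.

\begin{thm}[Corollary \ref{cor;existence}, Theorem \ref{thm;limit}]\label{thm;mainK}
Suppose that $M$ is non-compact and K\"ahler. For any holomorphic vector bundle $E$ on $M$ and any smooth Hermitian metric $h_0$ of $E$, there exists a smooth solution $h$ of {\rm(\ref{eq;K})} on $M\times[0,\infty)$ with $h(0)=h_0$. If $k$ is any metric of $E$ with $\Lambda F(k)=0$, we can choose $h$ so that $h(t)\to k$ in $C^\infty_{\rm loc}$ as $t\to\infty$.
\end{thm}

\begin{rem}
The solutions are far from unique, and we have no bound on their growth. Theorem {\rm\ref{thm;mainH}} fails for incomplete targets, and Theorem {\rm\ref{thm;mainK}} fails for Higgs bundles. See {\rm\S\ref{subsection;examples}}.
\hfill\qed
\end{rem}

\subsection{Approximation of local solutions}

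An open subset $\Omega\subset M$ is called Runge if $M\setminus\Omega$ has no compact connected component. Both theorems are deduced from the following one, which is stated precisely in \S\ref{subsection;statement}.

\begin{thm}[Theorem \ref{thm;Runge}]
Suppose that $M$ is non-compact. Let $\cO\subset M\times[0,\infty)$ be an open subset whose time slices are Runge. For either flow, a solution on $\cO$ is a $C^\infty_{\rm loc}$-limit of solutions on $M\times[0,\infty)$. Their initial value can be any smooth extension of the given one.
\end{thm}

For the linear heat equation, the condition on the time slices goes back to Jones \cite{J75}. See \cite{EGP} for linear equations with variable coefficients. An earlier approximation theorem for a non-linear geometric equation is Donaldson's theorem on instantons \cite{D93}.

Let us explain the proof. Both flows decrease the $L^1$-distance, so it is enough to construct approximate solutions with small error in $L^1$. Both become linear on maps with values in a single geodesic. Suppose that a map is nearly constant on a small ball. We join the ball to a distant region by a thin tube and make the map constant on the tube, which costs little in $L^1$. A very large solution of the linear heat equation then moves the value on the ball along any geodesic, in as short a time as we like. Repeating this, we can replace a map by any other one outside a given compact set without holes, almost instantly and almost without error.

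The linear step is the duality argument of Lax \cite{Lax} and Malgrange \cite{Malgrange}. The use of large auxiliary solutions on short time intervals is familiar from Coron's return method \cite{Coron}. Geodesics were used by Coron and Xiang \cite{CX} to reduce a control problem for the heat flow from a circle to a sphere to the linear heat equation.

\section{Preliminaries}

\subsection{Setting}

From now on, $M$ is connected and non-compact, $m=\dim_\R M\geq1$, and $\Delta=\operatorname{div}\operatorname{grad}$. We treat two cases together. In both, $Y\to M$ is a fibre bundle whose fibres are isometric to a Hadamard manifold $S$.
\begin{description}
\item[(H)] $Y=\widetilde M\times_\rho S$ for a homomorphism $\rho:\pi_1(M)\to\operatorname{Isom}(S)$. Sections of $Y$ are $\rho$-equivariant maps $\widetilde M\to S$, and $\tau$ is the tension field.
\item[(K)] $M$ is K\"ahler, and $Y$ is the bundle of Hermitian metrics on the fibres of $E$. A tangent vector $\dot h$ at $h$ is identified with the self-adjoint endomorphism $h^{-1}\dot h$, whose norm is $(\tr(h^{-1}\dot h)^2)^{1/2}$. We set $\tau(h)=-2\sqrt{-1}\Lambda F(h)$.
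\end{description}
For Theorem \ref{thm;mainH}, we take $S=\widetilde N$ and $\rho=(u_0)_*$. Any map homotopic to $u_0$ then lifts to a section of $Y$, and any section descends to a map.

Let $d$ and $\exp$ denote the fibrewise distance and exponential map. For sections $u,v$ and a function $0\leq\beta\leq1$, we set
\[
 [u,v]_\beta=\exp_u\bigl(\beta\exp_u^{-1}v\bigr).
\]
It is smooth if $u,v,\beta$ are smooth. By fixing a smooth section and using $\exp$, we regard $Y$ as a vector bundle when we speak of $C^k$-norms.

A path is a smooth section $G$ of the pull back of $Y$ over a subset of $M\times\R$. We set $P(G)=\del_tG-\tau(G)$, and we call $G$ a solution if $P(G)=0$.

A trivialization $Y_{|U}\simeq U\times S$ is called standard if it is flat in the case (H), or induced by a holomorphic frame in the case (K). Let $\gamma:\R\to S$ be a geodesic of unit speed. In a standard trivialization, any smooth function $w(x,t)$ satisfies
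\begin{equation}\label{eq;linear}
 P(\gamma\circ w)=(\del_tw-\Delta w)\,\gamma'(w).
\end{equation}
This is the chain rule in the case (H). In the case (K), a constant change of frame makes $\gamma(w)$ diagonal with entries $e^{a_iw}$, and we use $-2\sqrt{-1}\Lambda\delbar\del w=\Delta w$.

\begin{lem}\label{lem;trivialization}
Any two points of a connected open set $W\subset M$ lie in a connected open set $U\subset W$ over which $Y$ has a standard trivialization.
\end{lem}
\pf
The points lie on a smooth embedded open arc in $W$. In the case (H), we take a tubular neighbourhood of the arc. In the case (K), the arc is totally real, and hence it has arbitrarily small contractible Stein neighbourhoods. On such a neighbourhood $E$ is holomorphically trivial by the Oka-Grauert principle. (See \cite[\S3.5, \S5.3]{Forstneric}.)
\hfill\qed

\subsection{Comparison of paths}

The following inequality is well known; see \cite{SY} for (H) and \cite{UY,S88} for (K). We include the computation.

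\begin{lem}\label{lem;Kato}
Let $u,v$ be paths, and set $r=d(u,v)$. For any $\epsilon>0$, the smooth function $r_\epsilon=(r^2+\epsilon^2)^{1/2}$ satisfies
\[
 (\del_t-\Delta)r_\epsilon\leq|P(u)|+|P(v)|.
\]
\end{lem}
\pf
At a zero of $r$, we have $\del_tr_\epsilon=0$ and $\Delta r_\epsilon\geq0$. Because $r_\epsilon$ is a convex function of $r$ with derivative in $[0,1]$, it remains to prove the inequality for $r$ itself where $r>0$. In the case (H), it follows from the chain rule, because $d$ is convex on $S\times S$ and its two partial gradients have length $1$.

In the case (K), we write $v=u\sigma$ and $\sigma=e^s$. The endomorphism $s$ is self-adjoint for both metrics, and $r^2=\tr s^2$. We have $F(v)=F(u)+\delbar(\sigma^{-1}\del_u\sigma)$ and
\[
 \tfrac12\del_tr^2=\tr\bigl(s(v^{-1}\del_tv-u^{-1}\del_tu)\bigr),
 \qquad
 \tfrac12\del r^2=\tr(s\sigma^{-1}\del_u\sigma).
\]
Applying $-2\sqrt{-1}\Lambda\delbar$ to the second equality, we obtain
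\[
 \tfrac12\Delta r^2=\tr\bigl(s(\tau(v)-\tau(u))\bigr)+Q,
 \qquad
 Q=-2\sqrt{-1}\Lambda\tr\bigl(\delbar s\wedge\sigma^{-1}\del_u\sigma\bigr).
\]
At a given point, choose a $u$-orthonormal base of eigenvectors of $s$, with eigenvalues $\lambda_i$. The $(i,j)$-entry of $\sigma^{-1}\del_u\sigma$ is $(\del_us)_{ij}$ multiplied by $(e^{\lambda_j-\lambda_i}-1)/(\lambda_j-\lambda_i)$. This factor is positive, and it is $1$ if $\lambda_i=\lambda_j$. Hence, $Q\geq\sum_i|(\nabla_us)_{ii}|^2\geq|dr|^2$, where we use $r\,dr=\sum_i\lambda_i(\nabla_us)_{ii}$. We obtain
\[
 r(\del_t-\Delta)r\leq\tr\bigl(s(P(v)-P(u))\bigr)\leq r\bigl(|P(u)|+|P(v)|\bigr).
\]
\hfill\qed

\subsection{The Dirichlet problem}

A compact domain means a compact connected $m$-dimensional submanifold $Z\subset M$ with smooth boundary. Note that $\del Z\neq\emptyset$. Let $Z^\circ$ denote the interior, and let $H_t$ denote the heat semigroup of $Z$ with the Dirichlet condition.

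\begin{prop}[Hamilton, Simpson, Donaldson]\label{prop;Dirichlet}
For any smooth section $u$ of $Y_{|Z}$, there exists a continuous section $f$ over $Z\times[0,\infty)$, which is a smooth solution on $Z^\circ\times[0,\infty)$, such that $f=u$ on $(Z\times\{0\})\cup(\del Z\times[0,\infty))$.
\hfill\qed
\end{prop}

For the case (K), see \cite[\S6]{S88} and \cite{D92}. The case (H) is Hamilton's theorem \cite{Hamilton}, which was used for flat bundles in \cite{C92}. Hamilton assumes that the target is compact, but this is not needed here. Indeed, let $\varphi$ solve $-\Delta\varphi=|\tau(u)|$ with $\varphi_{|\del Z}=0$. Lemma \ref{lem;Kato} gives $d(f,u)\leq\varphi$ as long as $f$ exists. This keeps $f$ in a compact subset of $Y$ and bounds its gradient on $\del Z$. The Bochner formula then bounds the gradient on $Z$ for any finite time.

Let $f$ be as in the proposition, and let $G$ be a path over $Z\times[0,T]$ which equals $f$ on $\del Z\times[0,T]$. By Lemma \ref{lem;Kato} and the maximum principle, we obtain
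\begin{equation}\label{eq;Duhamel}
 d\bigl(f(t),G(t)\bigr)\leq H_t\,d\bigl(f(0),G(0)\bigr)+\int_0^tH_{t-s}\bigl|P(G)(s)\bigr|\,ds.
\end{equation}

\subsection{Convergence of solutions}

Open subsets of $M\times[0,\infty)$ are understood in the relative topology.

\begin{lem}\label{lem;convergence}
Let $\Phi$ and $f_k$ $(k=1,2,\ldots)$ be solutions on an open set $\cO\subset M\times[0,\infty)$ which agree on $\cO\cap\{t=0\}$. If $d(f_k,\Phi)\to0$ in $L^1_{\rm loc}(\cO)$, then $f_k\to\Phi$ in $C^\infty_{\rm loc}(\cO)$.
\end{lem}
\pf
We use the standard estimates for linear parabolic equations \cite{Lieberman}. We extend $d(f_k,\Phi)$ by $0$ to $t<0$. By Lemma \ref{lem;Kato}, it is a non-negative weak subsolution of the heat equation. By the mean value inequality, it tends to $0$ locally uniformly.

In a standard trivialization and a global coordinate system of $S$, the equation has the form $\del_tf-\Delta f=q(x,f)(\nabla f,\nabla f)$, where $q$ is a quadratic form with smooth coefficients. Set $g_k=f_k-\Phi$, extended by $0$ to $t<0$. On a small closed parabolic cylinder we have $g_k\in W^{2,1}_p$ for all $p<\infty$, and
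\[
 |(\del_t-\Delta)g_k|\leq C(1+|\nabla g_k|^2)
\]
with $C$ independent of $k$. Let $\varrho$ be the parabolic distance to the parabolic boundary of the cylinder. We claim that $\varrho|\nabla g_k|$ is bounded uniformly in $k$. If not, we take a point where it is maximal, and let $\mu_k$ be the value of $|\nabla g_k|$ there. Along a subsequence, $\mu_k\varrho\to\infty$ at these points. After the parabolic rescaling by $\mu_k$, we obtain functions on the unit backward cylinder whose gradients are at most $2$, and have length $1$ at the vertex. They tend to $0$ uniformly, and their images under the rescaled heat operators are bounded. By the $W^{2,1}_p$-estimate with large $p$, their gradients at the vertex tend to $0$. This is a contradiction.

Thus, the gradients of $f_k$ are locally bounded. The $W^{2,1}_p$-estimate and the Schauder estimates bound all derivatives locally. This holds up to $t=0$, because the initial value is smooth and fixed. The lemma follows.
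\hfill\qed

\subsection{A lemma on the linear heat equation}

\begin{lem}\label{lem;scalar}
Let $V\subset M$ be a relatively compact connected open set, and let $V_0\subset V$ be a non-empty open subset. Let $a,b\in C_c^\infty(V)$ and $s,\epsilon>0$. Then, there exists $w\in C_c^\infty(V\times[0,s])$ such that $w(0)=a$, $w(s)=b$ and
\[
 \int_0^s\!\!\int_{V\setminus V_0}|\del_tw-\Delta w|<\epsilon.
\]
\end{lem}
\pf
We look for $w=(1-t/s)a+(t/s)b+\varphi$ with $\varphi\in C_c^\infty(V\times(0,s))$. It is enough to prove that the restrictions of the functions $(\del_t-\Delta)\varphi$ are dense in $L^1((V\setminus V_0)\times(0,s))$. Let $g$ be a bounded function annihilating all of them. We extend it by $0$ over $V_0\times(0,s)$. Then, $(\del_t+\Delta)g=0$ on $V\times(0,s)$ in the sense of distributions, and hence $g$ is smooth. A solution of this equation which vanishes on $V_0\times(0,s)$ vanishes on $V\times(0,s)$, by the unique continuation theorem of Mizohata \cite{Mizohata} (see also \cite{SS}). Hence, $g=0$, and we conclude by the Hahn-Banach theorem.
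\hfill\qed

\section{Approximate solutions on a compact domain}

\subsection{Chains}

In this section, we fix a compact domain $Z$, an open neighbourhood $A$ of $\del Z$ in $Z$, and a smooth function $\chi:Z\to[0,1]$ which is $1$ on $A$. We set $Z'=Z\setminus\supp\chi$. Our aim is to construct solutions over $Z'$, and errors over $A$ will not be counted. For sections of $Y_{|Z}$, we set
\[
 d_1(u,v)=\int_Zd(u,v).
\]

\begin{df}
A chain $G$ on $[0,T]$ consists of a partition $0=t_0<\cdots<t_l=T$ and paths $G_j$ over $Z\times[t_{j-1},t_j]$ which are independent of $t$ over $\del Z$. For smooth sections $u,v$, the defect of $G$ as a chain from $u$ to $v$ is
\[
 D(G)=\sum_{j=1}^l\int_{t_{j-1}}^{t_j}\!\int_{Z\setminus A}|P(G_j)|
 +\sum_{j=0}^{l}d_1\bigl(G_j(t_j),G_{j+1}(t_j)\bigr),
\]
where $G_0(0):=u$ and $G_{l+1}(T):=v$.
\hfill\qed
\end{df}

Refining the partition does not change the defect. The defect is subadditive under concatenation.

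\begin{prop}\label{prop;shadow}
Let $G$ be a chain on $[0,T]$ from $u$ to $v$, and let $\epsilon>0$. Then, there exists a solution $f$ on $Z'\times[0,T]$ with $f(0)=u_{|Z'}$ such that
\[
 \int_{Z'}d\bigl(f(t),G_j(t)\bigr)\leq D(G)+\epsilon
 \qquad(1\leq j\leq l,\ \ t_{j-1}\leq t\leq t_j).
\]
\end{prop}
\pf
We refine the partition so that its mesh is at most $\delta$. Set $f_0(0)=u$. Inductively, let $f_j$ be the solution on $Z\times[t_{j-1},t_j]$ given by Proposition \ref{prop;Dirichlet} for the initial value
\[
 \bigl[f_{j-1}(t_{j-1}),G_j(t_{j-1})\bigr]_\chi.
\]
This section is smooth on $Z$, because it equals $G_j(t_{j-1})$ on $A$. Over $Z'$, we have $f_j(t_{j-1})=f_{j-1}(t_{j-1})$. The equation determines all time derivatives from the value at a given time. Hence, the $f_j$ form a smooth solution $f$ on $Z'\times[0,T]$.

Set $r_j=d(f_j,G_j)$ for $j\geq1$, and $r_0(0)=0$. By the construction,
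\begin{equation}\label{eq;reset}
 r_j(t_{j-1})\leq(1-\chi)\,r_{j-1}(t_{j-1})+d\bigl(G_{j-1}(t_{j-1}),G_j(t_{j-1})\bigr).
\end{equation}
The function $1-\chi$ is smooth with compact support in $Z^\circ$. Hence, for $0\leq s\leq\delta$, we have $H_s(1-\chi)\leq1-\chi+C\delta$, where $C=\sup|\Delta\chi|$. We also have $H_s(1-\chi)\leq1$. Because $r_j=0$ on $\del Z$, we may apply (\ref{eq;Duhamel}). We multiply it by $1-\chi$, integrate, and use the symmetry of $H_s$. For $t_{j-1}\leq t\leq t_j$, we obtain
\[
 \int_Z(1-\chi)\,r_j(t)\leq\int_Zr_j(t_{j-1})
 +\int_{t_{j-1}}^{t_j}\!\int_{Z\setminus A}|P(G_j)|
 +C\delta\int_{t_{j-1}}^{t_j}\!\int_Z|P(G_j)|.
\]
By (\ref{eq;reset}) and induction, the left hand side is at most $D(G)+C\delta\sum_i\iint_Z|P(G_i)|$. The last sum does not depend on the refinement. It remains to take $\delta$ small.
\hfill\qed

\subsection{Changing a section in a short time}

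\subsubsection{The cost function}

A compact set $K\subset M$ is called full if no connected component of $M\setminus K$ is relatively compact. The empty set is full. Let $K\subset Z'$ be full, and set $W=Z^\circ\setminus K$. The closure of each component of $W$ meets $\del Z$, because otherwise it would be a relatively compact component of $M\setminus K$. Hence, each component of $W$ meets $A$.

A chain is called stationary over $K$ if each $G_j$ is independent of $t$ over $K$. For such a chain from $u$, we have
\begin{equation}\label{eq;stationary}
 \int_Kd\bigl(u,G_j(t)\bigr)\leq D(G)\quad\text{for all $j$ and $t$.}
\end{equation}
For smooth sections $u,v$ of $Y_{|Z}$, we define
\[
 c(u,v)=\limsup_{s\to0}\ \inf\bigl\{D(G)\,\big|\,
 \text{$G$ is a chain on $[0,s]$ from $u$ to $v$, stationary over $K$}\bigr\}.
\]
The constant chain $u$ has defect at most $s\int_Z|\tau(u)|+d_1(u,v)$. From this and concatenation, we obtain
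\begin{equation}\label{eq;cost}
 c(u,v)\leq d_1(u,v),\qquad c(u,v'')\leq c(u,v')+c(v',v'').
\end{equation}
In particular, $c$ is $1$-Lipschitz in each variable with respect to $d_1$.

A measurable section is called bounded if its distance from a smooth section over $Z$ is bounded. It is a $d_1$-limit of smooth sections, as we see by regarding $Y$ as a vector bundle. Hence, $c$ extends by continuity to bounded measurable sections, and (\ref{eq;cost}) still holds. The following is the key to this paper.

\begin{prop}\label{prop;key}
For any smooth sections $u,v$ of $Y_{|Z}$, we have $c(u,v)\leq\int_Kd(u,v)$.
\end{prop}

\subsubsection{Motion along a geodesic}

\begin{lem}\label{lem;move}
Let $U\subset W$ be a connected open set which meets $A$, with a standard trivialization. Let $u,v$ be bounded measurable sections which agree outside $U$. Suppose that $u=\gamma\circ a$ and $v=\gamma\circ b$ on $U$, for a geodesic $\gamma$ of unit speed and bounded measurable functions $a,b$. Then, $c(u,v)=0$.
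\end{lem}
\pf
Let $\eta>0$. We choose a connected open set $V$, relatively compact in $U$, such that $V\cap A\neq\emptyset$ and $\vol(U\setminus V)<\eta$. We also choose a cut-off function $\beta\in C_c^\infty(U)$ which is $1$ on $V$, a smooth section $u'$ with $d_1(u,u')<\eta$, and $a',b'\in C_c^\infty(V)$ within $\eta$ of $a,b$ in $L^1(V)$.

Set $u^0=[u',\gamma(0)]_\beta$. For $w\in C_c^\infty(V)$, let $\langle w\rangle$ be the section which is $\gamma\circ w$ on $V$ and $u^0$ elsewhere. It is smooth, because $u^0=\gamma(0)$ on $V$. On $U\setminus V$, we have $d(u,u^0)\leq d(u,u')+|a|$ by the convexity of the distance, and $d(u,v)=|a-b|$. Hence,
\[
 d_1(u,\langle a'\rangle)+d_1(v,\langle b'\rangle)\leq C\eta,
\]
where $C$ depends only on $\sup|a|$ and $\sup|b|$.

It remains to prove $c(\langle a'\rangle,\langle b'\rangle)=0$. For $s>0$, Lemma \ref{lem;scalar} with $V_0=V\cap A$ and $\epsilon=s$ gives a function $w$ with $w(0)=a'$ and $w(s)=b'$. The path $\langle w(t)\rangle$ is independent of $t$ outside $V$, and in particular over $K$ and $\del Z$. By (\ref{eq;linear}), its defect is at most $s+s\int_Z|\tau(u^0)|$, which tends to $0$ with $s$.
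\hfill\qed

\subsubsection{Proof of Proposition \ref{prop;key} in the case $m\geq2$}

By Lemma \ref{lem;trivialization}, each $x\in W$ lies in a connected open set $U_x\subset W$ which meets $A$ and has a standard trivialization. We fix these choices. Let $B$ be a small open ball centred at $x$ whose closure is contained in $U_x$.

\begin{lem}\label{lem;ball}
Let $u_1,u_2$ be bounded measurable sections which agree outside $B$, and which are constant on $B$ in the trivialization over $U_x$. Then, $c(u_1,u_2)=0$.
\end{lem}
\pf
Let $y_1,y_2\in S$ be the two constants. We join $x$ to a point of $A$ by a smooth curve in $U_x$. For small $\delta>0$, let $U\subset U_x$ be the union of $B$ and the $\delta$-neighbourhood of the curve. Let $u_i'$ be obtained from $u_i$ by changing its value to $y_1$ on $U\setminus B$. On $U$, both $u_1'$ and $u_2'$ take values in $\{y_1,y_2\}$, which lies on a geodesic. By Lemma \ref{lem;move}, $c(u_1',u_2')=0$. Because $m\geq2$, the volume of $U\setminus B$ tends to $0$ with $\delta$. Hence, $d_1(u_i,u_i')\to0$, and we obtain the lemma.
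\hfill\qed

\vspace{.1in}
Let $\eta>0$. By the Vitali covering theorem, there exist disjoint balls $B_1,\ldots,B_n$ as above such that (i) $\vol(W\setminus\bigcup B_i)<\eta$, (ii) on $B_i$, the sections $u$ and $v$ are within distance $\eta$ of constants $y_i$ and $z_i$ in the chosen trivialization. Let $u'$ (resp.\ $v'$) be equal to $y_i$ (resp.\ $z_i$) on each $B_i$, and to $u$ outside $\bigcup B_i$. Changing one ball at a time, we obtain $c(u',v')=0$ from Lemma \ref{lem;ball}. Therefore,
\[
 c(u,v)\leq d_1(u,u')+d_1(v',v)
 \leq2\eta\vol(Z)+\eta\sup_Zd(u,v)+\int_Kd(u,v).
\]
We obtain the claim by letting $\eta\to0$.
\hfill\qed

\subsubsection{Proof of Proposition \ref{prop;key} in the case $m=1$}

We are in the case (H), $M$ is an interval, and $Y$ is trivial. The set $W$ consists of one or two open intervals, each of which has an end point in $\del Z$. By (\ref{eq;cost}) and approximation, it is enough to prove $c(u_1,u_2)=0$ when $u_1,u_2$ are step functions on one such interval $I$ and agree outside $I$.

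Let $I_1,\ldots,I_n$ be the steps of $u_1$, numbered from an end point in $\del Z$, and let $y_1,\ldots,y_n$ be their values. The interior $U_k$ of $I_1\cup\cdots\cup I_k$ is connected and meets $A$. By Lemma \ref{lem;move}, we can change one constant value on $U_k$ into any other at no cost. We change the value on $U_1$ to $y_2$, then the value on $U_2$ to $y_3$, and so on, until the section is constant on $I$. We change this constant into the last value of $u_2$, and then reverse the same procedure for $u_2$.
\hfill\qed

\subsection{Approximation of a path}

\begin{prop}\label{prop;approx}
Let $\Phi$ be a path over $Z\times[0,T]$. Let $0=T_0<\cdots<T_n=T$, and let $K_i\subset Z'$ be full compact sets such that $P(\Phi)=0$ on $K_i\times[T_{i-1},T_i]$. For any $\epsilon>0$, there exists a solution $f$ on $Z'\times[0,T]$ such that $f(0)=\Phi(0)_{|Z'}$ and
\[
 \int_{K_i}d\bigl(f(t),\Phi(t)\bigr)<\epsilon\qquad(1\leq i\leq n,\ \ T_{i-1}\leq t\leq T_i).
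\]
\end{prop}
\pf
We refine the partition to one of mesh at most $\delta<1$. Let $[a,b]\subset[T_{i-1},T_i]$ be one of its intervals, and set $\ell=b-a$ and $K=K_i$. In the following, $C_1,C_2,\ldots$ are independent of the refinement and of the interval.

We fix a smooth function $\beta$ on $Z$ which is $0$ on $\del Z$ and $1$ on a neighbourhood of $Z\setminus A$. We consider the path
\[
 \Gamma(t)=\exp_{\Phi(a)}\bigl((t-a)\,\beta\,\tau(\Phi(a))\bigr)\qquad(a\leq t\leq b).
\]
It is independent of $t$ over $\del Z$, and it depends smoothly on $(x,a,t)$. At $t=a$, we have $P(\Gamma)=0$ on $Z\setminus A$. Hence, $|P(\Gamma)|\leq C_1\ell$ on $(Z\setminus A)\times[a,b]$. Over $K$, the paths $\Gamma$ and $\Phi$ have the same value and the same time derivative at $t=a$. Hence, $d(\Gamma,\Phi)\leq C_1\ell^2$ on $K\times[a,b]$.

By Proposition \ref{prop;key}, there exist $0<s<\ell^2$ and a chain of duration $s$ from $\Gamma(b)$ to $\Phi(b)$ which is stationary over $K$ and has defect at most $C_2\ell^2$. We use $\Gamma$ on $[a,b-s]$, and this chain on $[b-s,b]$. The additional jump satisfies $d_1(\Gamma(b-s),\Gamma(b))\leq C_3s$. We obtain a chain on $[a,b]$ from $\Phi(a)$ to $\Phi(b)$ of defect at most $C_4\ell^2$. By (\ref{eq;stationary}), its distance from $\Phi(t)$ in $L^1(K)$ is at most $C_5\ell$ at each time.

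The concatenation of these chains is a chain from $\Phi(0)$ to $\Phi(T)$ of defect at most $C_4T\delta$. We obtain the claim from Proposition \ref{prop;shadow} by taking $\delta$ small.
\hfill\qed

\section{Global solutions}

\subsection{Statement}\label{subsection;statement}

For $\cO\subset M\times[0,\infty)$, we set $\cO_t=\{x\in M\,|\,(x,t)\in\cO\}$. A solution on $M\times[0,\infty)$ is called global.

\begin{thm}\label{thm;Runge}
Let $\cO\subset M\times[0,\infty)$ be an open subset such that each $\cO_t$ is Runge. Let $u_0$ be a smooth section of $Y$, and let $\Phi$ be a solution on $\cO$ with $\Phi(0)=u_0$ on $\cO_0$. Then, there exist global solutions $u_k$ with $u_k(0)=u_0$ such that $u_k\to\Phi$ in $C^\infty_{\rm loc}(\cO)$.
\end{thm}

Because $M$ is connected and non-compact, the empty set is Runge. The case $\cO=\emptyset$, which is included in the proof below, gives the following.

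\begin{cor}\label{cor;existence}
Any smooth section of $Y$ is the initial value of a global solution.
\hfill\qed
\end{cor}

\subsection{Proof of Theorem \ref{thm;Runge}}

We recall two topological facts \cite[\S3.10]{Narasimhan}. First, any compact subset of a Runge open set $\Omega$ is contained in a full compact subset of $\Omega$, obtained by adding the relatively compact components of its complement. Second, $M$ has an exhaustion by relatively compact Runge open sets $\Omega_j$ $(j\geq0)$ with $\overline\Omega_j\subset\Omega_{j+1}$.

\begin{lem}\label{lem;step}
Let $\cO$, $\Phi$ and $u_0$ be as in the theorem, and let $\cC\subset\cO$ be compact. Let $\Omega\subset M$ be a relatively compact open set, and let $T>0$, such that $\cC\subset\Omega\times[0,T)$. Then, there exist solutions $f_k$ on $\Omega\times[0,T)$ with $f_k(0)=u_{0|\Omega}$ which converge to $\Phi$ in $C^\infty$ on a neighbourhood of $\cC$.
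\end{lem}
\pf
Let $\cC'$ be a compact neighbourhood of $\cC$ in $\cO\cap(\Omega\times[0,T))$. For each $t\in[0,T]$, there exists a full compact set $K^t\subset\cO_t$ whose interior contains $\cC'_t$. For $t'$ close to $t$, we have $\cC'_{t'}\subset K^t\subset\cO_{t'}$, because $\cC'$ and $K^t$ are compact and $\cO$ is open. Hence, there exist a partition $0=T_0<\cdots<T_n=T$ and full compact sets $K_i$ such that
\[
 \cC'_t\subset K_i\subset\cO_t\qquad(T_{i-1}\leq t\leq T_i).
\]
We choose a cut-off function $\eta\in C_c^\infty(\cO)$ which is $1$ near $\bigcup_iK_i\times[T_{i-1},T_i]$. The path $[u_0,\Phi]_\eta$ extends by $u_0$ to $M\times[0,\infty)$, and its initial value is $u_0$. We choose $Z$, $A$ and $\chi$ so that $Z'$ contains $\Omega$ and all $K_i$. By Proposition \ref{prop;approx}, there exist solutions $f_k$ on $Z'\times[0,T]$ with initial value $u_0$ such that $\int_{\cC'}d(f_k,\Phi)\to0$. We apply Lemma \ref{lem;convergence} on the interior of $\cC'$.
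\hfill\qed

\vspace{.1in}
Let us prove the theorem. We fix a compact set $\cC\subset\cO$, an integer $p\geq0$ and $\epsilon>0$. We choose $n\geq p+2$ such that $\cC\subset\Omega_{n-1}\times[0,n-1)$. By Lemma \ref{lem;step}, there exists a solution $f_n$ on $\Omega_n\times[0,n)$ with initial value $u_0$ which is within $\epsilon$ of $\Phi$ in $C^p$ on $\cC$.

Suppose that $f_j$ has been constructed on $\Omega_j\times[0,j)$. The time slices of this set are Runge. Hence, Lemma \ref{lem;step} gives a solution $f_{j+1}$ on $\Omega_{j+1}\times[0,j+1)$ with initial value $u_0$ which is within $2^{-j}\epsilon$ of $f_j$ in $C^j$ on $\overline\Omega_{j-1}\times[0,j-1]$. The sequence $f_j$ converges in $C^\infty_{\rm loc}$ to a global solution with initial value $u_0$. The limit is within $2\epsilon$ of $\Phi$ in $C^p$ on $\cC$. Because $\cC$, $p$ and $\epsilon$ are arbitrary, we obtain Theorem \ref{thm;Runge}.
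\hfill\qed

\subsection{Prescribed limits}

\begin{thm}\label{thm;limit}
Let $u_0$ and $v$ be smooth sections of $Y$ such that $\tau(v)=0$. Then, there exists a global solution $u$ with $u(0)=u_0$ such that $u(t)\to v$ in $C^\infty_{\rm loc}(M)$ as $t\to\infty$.
\end{thm}
\pf
We construct global solutions $u_j$ $(j\geq1)$ with initial value $u_0$, and times $t_j$ with $t_{j+1}>t_j+1$, satisfying the following conditions.
\begin{description}
\item[(a)] $d(u_j(t_j),v)<2^{-j}$ on $\overline\Omega_{j+1}$.
\item[(b)] On $\overline\Omega_{j-1}\times[0,t_j]$, the solution $u_{j+1}$ is within $2^{-j}$ of $u_j$, both for $d$ and in $C^j$.
\item[(c)] $d(u_{j+1},v)<2^{-j}$ on $\overline\Omega_{j-1}\times[t_j,t_{j+1}]$.
\end{description}
We set $t_1=1$, and obtain $u_1$ from Theorem \ref{thm;Runge} with $\cO=M\times(0,\infty)$ and $\Phi=v$.

Suppose that $u_j$ and $t_j$ satisfy (a). Let $\eta\in C_c^\infty(\Omega_{j+1})$ be a cut-off function which is $1$ on $\Omega_j$. Let $Z$ be a compact domain whose interior contains $\Omega_{j+3}$. Let $g$ be the solution on $Z\times[t_j,\infty)$ given by Proposition \ref{prop;Dirichlet} for the initial value $[v,u_j(t_j)]_\eta$. By (\ref{eq;Duhamel}), $d(g(t),v)$ is less than $2^{-j}$, and it tends to $0$ uniformly as $t\to\infty$. We choose $t_{j+1}>t_j+1$ such that $d(g(t_{j+1}),v)<2^{-j-1}$.

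The set
\[
 \cO=\bigl(M\times[0,t_j)\bigr)\cup\bigl(\Omega_j\times\{t_j\}\bigr)\cup\bigl(\Omega_{j+3}\times(t_j,\infty)\bigr)
\]
is open, and its time slices are Runge. Let $\Phi$ be $u_j$ for $t\leq t_j$ and $g$ for $t\geq t_j$. It is a smooth solution on $\cO$, because $g(t_j)=u_j(t_j)$ on $\Omega_j$. By Theorem \ref{thm;Runge}, there exists a global solution $u_{j+1}$ with initial value $u_0$ which is as close to $\Phi$ as we like on the compact set
\[
 \bigl(\overline\Omega_{j-1}\times[0,t_{j+1}]\bigr)\cup\bigl(\overline\Omega_{j+2}\times\{t_{j+1}\}\bigr).
\]
We obtain (b) and (c), and also (a) for $j+1$.

By (b), the sequence $u_j$ converges to a global solution $u$. By (b) and (c), we have $d(u,v)\leq2^{1-j}$ on $\Omega_{j-1}\times[t_j,t_{j+1}]$. Hence, $u(t)\to v$ locally uniformly. Applying Lemma \ref{lem;convergence} to the time translates of $u$ on $M\times(0,2)$, we obtain the convergence in $C^\infty_{\rm loc}$.
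\hfill\qed

\subsection{Examples}\label{subsection;examples}

\subsubsection{An incomplete target}

Let $M=\R$, $N=(0,\infty)$ and $u_0(x)=\exp(x^4)$. Let $H^R_t$ denote the Dirichlet heat semigroup of $[-R,R]$. A solution with values in $N$ would satisfy $u(0,t)\geq(H^R_tu_0)(0)$ for all $R$. The right hand side tends to $\infty$ with $R$ for each $t>0$. Hence, there is no solution for any positive time.

\subsubsection{A nilpotent Higgs field}

Let $M=\C$, and let $E$ be the trivial bundle with frame $e_1,e_2$. Let $\theta=\phi\,dz$, where $\phi e_1=e_2$ and $\phi e_2=0$. The flow of the Higgs bundle $(E,\theta)$ is obtained from (\ref{eq;K}) by replacing $F(h)$ with $F(h)+[\theta,\theta^\dagger_h]$ \cite{S88}. We set $h_0=\operatorname{diag}(1,e^{w_0})$, where $w_0=-\exp(|z|^4)$.

Suppose that $h$ is a solution on $\C\times[0,T]$ with initial value $h_0$. The function $w=\log|\phi|_h^2$ is smooth, and $w(0)=w_0$. Because $\phi$ is holomorphic, the computation in Simpson's main estimate \cite{S90} gives
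\[
 (\del_t-\Delta)w\leq-4\,\frac{|[\phi,\phi^\dagger_h]|_h^2}{|\phi|_h^2}=-8e^w.
\]
For $R\geq1$, the function $w_R=-2\log(1-|z|^2/R^2)$ on $\{|z|<R\}$ is non-negative, tends to $\infty$ at the boundary, and satisfies $\Delta w_R\leq8e^{w_R}$. The maximum principle gives $w\leq w_R$. Letting $R\to\infty$, we obtain $w\leq0$. Thus, $-w$ is a non-negative supersolution of the heat equation with initial value $\exp(|z|^4)$. This is impossible, as in the previous example. Hence, the flow has no solution for any positive time.

\end{document}
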